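\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}


\begin{document}

\title[Endpoint Schatten class properties: an elementary proof]{An elementary proof of the endpoint Schatten class properties of fractional commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank, Sukochev and Zanin proved that the commutator $[(-\Delta)^{\frac\epsilon2},M_f]$ on $L_2(\R^d)$ lies in $\Lc_{p,\infty}$, $p=\frac d{1-\epsilon}$, exactly when $\nabla f\in L_p$, and they found the asymptotics of its singular values. We give a short, self-contained proof for their full range of $d$ and $\epsilon$. The upper bound comes from an algebraic identity, the asymptotics from a computation of moments, and the converse from testing against coherent states. No Schur multiplier theorem and no Weyl law is quoted.
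\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivations}

This paper concerns the singular values of
$$
C_f:=[(-\Delta)^{\frac\epsilon2},M_f]\qquad\text{in}\ L_2(\R^d),
$$
where $M_f$ multiplies by a complex-valued function $f\in L_{1,{\rm loc}}(\R^d)$. Janson and Peetre \cite{JaPe} described the membership of such operators in Schatten classes, for exponents above the critical value $p=\frac d{1-\epsilon}$, by fractional smoothness of $f$. At the critical exponent the natural ideal is the weak class $\Lc_{p,\infty}$. For commutators with Riesz transforms, which play the role of $\epsilon=0$, this endpoint was treated in \cite{CoSuTe,LMSZ,FSZ23}. For $\epsilon\neq0$ it was settled by Frank, Sukochev and Zanin \cite{FSZ}.

Their proof rests on operator Lipschitz estimates and on a Weyl law for a $C^*$-algebra of pseudodifferential operators. Our purpose is to show that neither is needed. Apart from basic facts on singular values, Fourier transforms and Sobolev spaces, the only input below is the Hardy--Littlewood maximal theorem in $L_2$.

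\subsection{Main results}

For $\epsilon<1$ we put
$$
p:=\frac d{1-\epsilon},\qquad
\Lambda(f):=|\epsilon|\left(\frac1{d\,(2\pi)^d}\int_{\R^d}\int_{\mathbb S^{d-1}}|\omega\cdot\nabla f(x)|^p\,d\omega\,dx\right)^{\frac1p}.
$$
The next statement combines \cite[Theorems 1.1 and 1.2]{FSZ}. Its hypotheses amount to $\epsilon\ne0$, $\epsilon>-\frac d2$ and $1<p<\infty$.

\begin{thm}\label{main}
Let either $d\geq1$ and $0<\epsilon<1$, or $d\geq2$ and $-\frac d2<\epsilon<0$.
\begin{enumerate}[{\rm (i)}]
\item If $f\in\dot W^1_p(\R^d)$, then $C_f\in\Lc_{p,\infty}$ and $\|C_f\|_{p,\infty}\leq c_{d,\epsilon}\|\nabla f\|_p$.
\item If $f\in\dot W^1_p(\R^d)$, then
$$
\lim_{t\to\infty}t^{\frac1p}\mu(t,C_f)=\Lambda(f).
$$
For real-valued $f$ this limit equals $\kappa_{d,\epsilon}\|\nabla f\|_p$, where
$$
\kappa_{d,\epsilon}:=|\epsilon|\left(\frac1{d\,(2\pi)^d}\int_{\mathbb S^{d-1}}|\omega_d|^p\,d\omega\right)^{\frac1p}.
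$$
\item If $f\in L_{1,{\rm loc}}(\R^d)$ and $C_f\in\Lc_{p,\infty}$, then $f\in\dot W^1_p(\R^d)$ and
$$
c_{d,\epsilon}'\|\nabla f\|_p\leq\Lambda(f)\leq\|C_f\|_{p,\infty}
$$
with a constant $c'_{d,\epsilon}>0$.
\end{enumerate}
\end{thm}

\begin{rem}\label{complex}\rm
The map $v\mapsto(\int_{\mathbb S^{d-1}}|\omega\cdot v|^p\,d\omega)^{1/p}$ is a norm on $\mathbb C^d$, so $\Lambda(f)$ is comparable to $\|\nabla f\|_p$. By rotation invariance, $\Lambda(f)=\kappa_{d,\epsilon}\|\nabla f\|_p$ if $f$ is real. This also holds for all $f$ if $d=1$ or $p=2$.

In \cite{FSZ} the limit is written as $\kappa_{d,\epsilon}\|\nabla f\|_p$ throughout. In the remaining cases it has to be read as $\Lambda(f)$, which is the form found in \cite{PWZ}. Indeed, if $\operatorname{Re}v$ and $\operatorname{Im}v$ are linearly independent, then after a rotation $|\omega\cdot v|^2=|v|^2(\theta\omega_1^2+(1-\theta)\omega_2^2)$ with $0<\theta<1$. By strict convexity or concavity of $s\mapsto s^{p/2}$, the integral $\int|\omega\cdot v|^p\,d\omega$ is then smaller than $|v|^p\int|\omega_d|^p\,d\omega$ if $p>2$, and larger if $p<2$.
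\end{rem}

For $\epsilon=1$, Calder\'on \cite{Ca} proved that $C_f$ is bounded when $f$ is Lipschitz. We neither use nor reprove this. The two converse assertions in \cite[Theorem 1.3]{FSZ}, for which see also \cite{JaPe,ChDiHo}, come out of our argument in a few lines.

\begin{thm}\label{one}
Let $d\geq1$, $\epsilon=1$ and $f\in L_{1,{\rm loc}}(\R^d)$. If $C_f$ is bounded, then $f$ has a representative with Lipschitz constant at most $\|C_f\|_\infty$. If $C_f$ is compact, then $f$ is constant.
\end{thm}

\subsection{Comparison with known results}

We take the three parts of Theorem \ref{main} in turn.

\subsubsection*{The upper bound}
As in \cite{FSZ}, we reduce part (i) to Cwikel's inequality \cite{Cw} by factoring the kernel of $C_f$ in Fourier space. There, $|\xi|^\epsilon-|\eta|^\epsilon$ is divided by $|\xi|-|\eta|$. This leaves the Schur multipliers $(|\xi|-|\eta|)(\xi_j-\eta_j)|\xi-\eta|^{-2}$, whose boundedness on Schatten classes is a deep fact \cite{CSZ}. Additional correction terms are needed for $\epsilon<-1$. Frank \cite{Fr} has recently extended the bound to general functions of $\nabla$. He uses the H\"ormander--Mikhlin theorem for Schur multipliers \cite{CGPT} and a refined Haj\l asz inequality. For singular integrals in dimension $d>2$, Hyt\"onen \cite{Hy} has a simpler argument based on a method of Janson and Wolff.

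We divide instead by $|\xi|^2-|\eta|^2=(\xi+\eta)\cdot(\xi-\eta)$. Then no singular multiplier appears, and one formula serves for all $\epsilon$. The expansion in the functions $|\xi|^{i\tau}|\eta|^{-i\tau}$ that we use is the device of \cite[Lemma 9]{PS}, which also enters \cite{LMSZ,FSZ}. A symmetrized weight with two different exponents, like our $G$ below, occurs in \cite{Fr}.

\subsubsection*{The asymptotics}
In \cite{FSZ}, the commutator is first replaced by its leading pseudodifferential term. The Weyl law of \cite{FSZ23} is then extended to the required order by operator-theoretic arguments and applied to that term. The noncommutative extensions \cite{MXZ,PWZ} also pass through Weyl laws for pseudodifferential operators, while the general method of \cite{Hy} gives upper and lower limits up to constants.

We work with the commutator itself and compute the moments of a truncation by dominated convergence, in the manner of Kac, Murdock and Szeg\H o \cite{KMS}. The passage from smooth to general $f$ is the usual one of Birman and Solomyak \cite{BiSo}.

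\subsubsection*{The converse}
In \cite{FSZ}, part (iii) is derived from a localized form of (ii) and a submajorization lemma for mollified functions. Our proof is independent of (i) and (ii). It combines the Berezin--Lieb inequality \cite{Be,Li} with modulated test functions, which were used in \cite{FSZ} for $\epsilon=1$. The mollification of $f$ is produced by the test functions themselves.

\subsection{Outline of the paper}

Section \ref{sec:prelim} fixes notation and proves the case of Cwikel's inequality that we need. Section \ref{sec:symbol} defines the commutator and its symbol. The three parts of Theorem \ref{main} are proved in Sections \ref{sec:i}, \ref{sec:ii} and \ref{sec:iii}, and Theorem \ref{one} in Section \ref{sec:one}.

\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the second argument, and $c$ denotes constants that may change from line to line.

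For a bounded operator $T$ let $\mu(t,T):=\inf\{\|T-R\|_\infty:\rank R\leq t\}$, and let $n(\lambda,T)$ be the number of integers $k\geq0$ with $\mu(k,T)>\lambda$. The class $\Lc_{q,\infty}$ is defined by the finiteness of
$$
\|T\|_{q,\infty}:=\sup_{t>0}t^{\frac1q}\mu(t,T)=\sup_{\lambda>0}\lambda\,n(\lambda,T)^{\frac1q}.
$$
Likewise, $t^{1/q}\mu(t,T)\to L$ as $t\to\infty$ is equivalent to $\lambda^qn(\lambda,T)\to L^q$ as $\lambda\to0$. We use Ky Fan's inequalities
\begin{equation}\label{fan}
n(\lambda+\lambda',A+B)\leq n(\lambda,A)+n(\lambda',B),\qquad
\mu(2t,AB)\leq\mu(t,A)\,\mu(t,B),
\end{equation}
and the bound $n(\lambda,T)\leq\lambda^{-2}\|T\|_2^2$ by the Hilbert--Schmidt norm. Each sum $\sum_{k<N}\mu(k,T)$ is a norm in $T$. Hence, for $p>1$, the expression
\begin{equation}\label{norm}
\sup_{N\geq1}N^{\frac1p-1}\sum_{k<N}\mu(k,T)
\end{equation}
is a complete norm on $\Lc_{p,\infty}$. It lies between $\|T\|_{p,\infty}$ and $\frac p{p-1}\|T\|_{p,\infty}$. See \cite[Chapters 1 and 2]{Si} for these facts.

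The space $\dot W^1_p(\R^d)$ consists of all $f\in L_{1,{\rm loc}}$ with $\nabla f\in L_p$. If $1<p<\infty$, then for each such $f$ there are $f_k\in C_c^\infty$ with $\nabla f_k\to\nabla f$ in $L_p$; see \cite[Theorem 11.43]{Le}. By Poincar\'e's inequality, $f_k-a_k\to f$ in $L_{1,{\rm loc}}$ for suitable constants $a_k$.

We write $D=-i\nabla$, so that $|D|=(-\Delta)^{\frac12}$. In every dimension we normalize the Fourier transform by $\phi(x)=\int e^{i\xi\cdot x}\hat\phi(\xi)\,d\xi$, so that $\widehat{f\phi}=\hat f*\hat\phi$. Let $\mathcal D$ be the space of all $\phi$ such that $\hat\phi$ is bounded and decays faster than any power. It contains $C_c^\infty$ and is invariant under bounded Fourier multipliers. If $s>-\frac d2$ and $\phi\in\mathcal D$, then $|\xi|^s\hat\phi\in L_1\cap L_2$, and hence $|D|^s\phi\in L_\infty\cap L_2$. We say that $T$ has \emph{Fourier kernel} $K$ if
$$
\langle\psi,T\phi\rangle=(2\pi)^d\iint\overline{\hat\psi(\xi)}\,K(\xi,\eta)\,\hat\phi(\eta)\,d\xi\,d\eta,\qquad\phi,\psi\in\mathcal D.
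$$
Then $T$ is unitarily equivalent to the integral operator with kernel $K$. For $V\in C_c^\infty$, the operator $g_1(D)M_Vg_2(D)$ has Fourier kernel $g_1(\xi)\hat V(\xi-\eta)g_2(\eta)$.

The following lemma is a special case of Cwikel's inequality \cite{Cw}. We prove it by Cwikel's splitting into a bounded and a Hilbert--Schmidt part, with the cut chosen as in Hedberg's argument \cite{He}.

\begin{lem}\label{cwikel}
If $0<\alpha<\frac d2$ and $q=\frac d\alpha$, then $\|M_g|D|^{-\alpha}\|_{q,\infty}\leq c_{d,\alpha}\|g\|_q$ for all $g\in L_q(\R^d)$.
\end{lem}

\begin{proof}
Up to a constant, the operator has integral kernel $g(x)|x-y|^{\alpha-d}$. Given $\lambda>0$, put $r(x):=(\lambda/|g(x)|)^{1/\alpha}$ where $g(x)\ne0$. Let $B$ and $H$ be the parts of the operator with $|x-y|\leq r(x)$ and $|x-y|>r(x)$, respectively. Summing over dyadic annuli gives
$$
|B\phi(x)|\leq c\,|g(x)|\,r(x)^\alpha\,\mathcal M\phi(x)=c\lambda\,\mathcal M\phi(x),
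$$
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Hence $\|B\|_\infty\leq c_1\lambda$. Since $2\alpha<d$,
$$
\|H\|_2^2=c\int|g(x)|^2r(x)^{2\alpha-d}\,dx=c\lambda^{2-q}\|g\|_q^q.
$$
By \eqref{fan}, $n((c_1+1)\lambda,B+H)\leq n(\lambda,H)\leq c\lambda^{-q}\|g\|_q^q$.
\end{proof}

\section{The commutator and its symbol}\label{sec:symbol}

Let $-\frac d2<\epsilon\leq1$ and $b(\xi):=|\xi|^\epsilon$. As in \cite{FSZ}, for $f\in L_{1,{\rm loc}}$ the commutator is the form
\begin{equation}\label{form}
\langle\psi,C_f\phi\rangle:=\int f\,\Big(\overline{|D|^\epsilon\psi}\;\phi-\overline\psi\;|D|^\epsilon\phi\Big)\,dx,\qquad\phi,\psi\in C_c^\infty(\R^d).
\end{equation}
The bracket is bounded, has compact support and has integral zero. So the form ignores additive constants in $f$ and is continuous under convergence of $f$ in $L_{1,{\rm loc}}$. If a bounded operator represents it, that operator is also called $C_f$. For $f\in C_c^\infty$, the Fourier kernel of $C_f$ is
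\begin{equation}\label{kernel}
(b(\xi)-b(\eta))\,\hat f(\xi-\eta).
\end{equation}

On $\R^d\times\R^d$ we use the measure $d\nu:=(2\pi)^{-d}dx\,d\xi$ and the symbol
$$
\sigma_f(x,\xi):=\nabla b(\xi)\cdot Df(x)=\epsilon\,|\xi|^{\epsilon-2}\,\xi\cdot Df(x).
$$
For $\epsilon<1$ and $\lambda>0$, polar coordinates in $\xi$ give
\begin{equation}\label{volume}
\nu\{|\sigma_f|>\lambda\}=\nu\{|\sigma_f|\geq\lambda\}=\lambda^{-p}\Lambda(f)^p.
\end{equation}

\section{Proof of Theorem \ref{main} (i)}\label{sec:i}

Since $\epsilon>-\frac d2$ and $0<1-\epsilon<d$, we can fix $\beta$ with
$$
\max\{-\epsilon,\tfrac{1-\epsilon}2\}<\beta<\min\{\tfrac d2,1-\epsilon\}.
$$
With $\alpha:=1-\epsilon-\beta$ we have
\begin{equation}\label{exponents}
0<\alpha<\beta<\tfrac d2,\qquad\alpha+\beta=\tfrac dp,\qquad\gamma:=1+\beta-\alpha-|\epsilon|>0.
\end{equation}
The last inequality is clear for $\epsilon>0$, and for $\epsilon<0$ it reads $2(\beta+\epsilon)>0$. Put
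$$
G(\xi,\eta):=|\xi|^{-\alpha}|\eta|^{-\beta}+|\xi|^{-\beta}|\eta|^{-\alpha},\qquad
w(t):=\frac{e^{t/2}\sinh(\epsilon t/2)}{2\sinh t\,\cosh((\beta-\alpha)t/2)}.
$$
The function $w$ is smooth on $\R$, and it and all its derivatives are $O(e^{-\gamma|t|/2})$. In particular, $\hat w\in L_1(\R)$.

\begin{lem}\label{identity}
For $\xi,\eta\neq0$ and $t=\log(|\xi|/|\eta|)$,
$$
|\xi|^\epsilon-|\eta|^\epsilon=G(\xi,\eta)\,\Big(w(t)\frac\xi{|\xi|}+w(-t)\frac\eta{|\eta|}\Big)\cdot(\xi-\eta).
$$
\end{lem}

\begin{proof}
Let $\rho=|\xi||\eta|$. Then $|\xi|=\rho^{1/2}e^{t/2}$ and $|\eta|=\rho^{1/2}e^{-t/2}$. For $t\neq0$ it follows that
$$
w(t)\frac\xi{|\xi|}+w(-t)\frac\eta{|\eta|}=\frac{\rho^{-1/2}\sinh(\epsilon t/2)}{2\sinh t\,\cosh((\beta-\alpha)t/2)}\,(\xi+\eta).
$$
Moreover,
$$
(\xi+\eta)\cdot(\xi-\eta)=2\rho\sinh t,\qquad G(\xi,\eta)=2\rho^{\frac{\epsilon-1}2}\cosh((\beta-\alpha)t/2).
$$
Multiplying, we get $2\rho^{\epsilon/2}\sinh(\epsilon t/2)=|\xi|^\epsilon-|\eta|^\epsilon$. The case $t=0$ follows by continuity.
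\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (i)}]
Let first $f\in C_c^\infty$, and put $V_j:=D_jf$, $R_j:=D_j|D|^{-1}$ and
$$
X_j:=|D|^{-\alpha}M_{V_j}|D|^{-\beta}+|D|^{-\beta}M_{V_j}|D|^{-\alpha}.
$$
Write $V_j=g_1g_2$ with $g_1=|V_j|^{\alpha/(\alpha+\beta)}$ and $|g_2|=|V_j|^{\beta/(\alpha+\beta)}$. The first term of $X_j$ is $(M_{g_1}|D|^{-\alpha})^*(M_{g_2}|D|^{-\beta})$, and the second factors in the same way. By Lemma \ref{cwikel}, \eqref{exponents} and \eqref{fan},
\begin{equation}\label{X}
\|X_j\|_{p,\infty}\leq c\,\|g_1\|_{d/\alpha}\|g_2\|_{d/\beta}=c\,\|V_j\|_p.
\end{equation}

The Fourier kernel of $X_j$ is $G(\xi,\eta)(\xi_j-\eta_j)\hat f(\xi-\eta)$. We multiply the identity of Lemma \ref{identity} by $\hat f(\xi-\eta)$ and insert
$$
w(\pm t)=\int_\R\hat w(\pm\tau)\,|\xi|^{i\tau}|\eta|^{-i\tau}\,d\tau.
$$
In view of \eqref{kernel}, this gives
\begin{equation}\label{representation}
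C_f=\sum_{j=1}^d\int_\R|D|^{i\tau}\big(\hat w(\tau)R_jX_j+\hat w(-\tau)X_jR_j\big)|D|^{-i\tau}\,d\tau.
\end{equation}
Here Fubini's theorem applies to the matrix elements between $\phi,\psi\in\mathcal D$, because $\hat w\in L_1$, the $\hat V_j$ are bounded, and $G(\xi,\eta)\hat\psi(\xi)\hat\phi(\eta)$ is integrable. Since $X_j$ is compact, the integrand in \eqref{representation} is continuous and integrable in the operator norm. The operators $|D|^{i\tau}$ are unitary and $\|R_j\|_\infty\leq1$. So the triangle inequality for the sums in \eqref{norm}, together with \eqref{X}, yields
$$
\|C_f\|_{p,\infty}\leq\frac{2p}{p-1}\,\|\hat w\|_1\sum_{j=1}^d\|X_j\|_{p,\infty}\leq c_{d,\epsilon}\|\nabla f\|_p.
$$

For general $f\in\dot W^1_p$, take $f_k$ and $a_k$ as in Section \ref{sec:prelim}. The operators $C_{f_k}=C_{f_k-a_k}$ form a Cauchy sequence in $\Lc_{p,\infty}$. Their limit obeys the same bound, and it represents the form \eqref{form} because $f_k-a_k\to f$ in $L_{1,{\rm loc}}$.
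\end{proof}

\section{Proof of Theorem \ref{main} (ii)}\label{sec:ii}

Fix $f\in C_c^\infty(\R^d)$. For a real function $g$ on $\R^d$ and $0<h\leq1$, let $A_h(g):=h^{-1}[g(hD),M_f]$ be the operator with Fourier kernel
$$
h^{-1}\big(g(h\xi)-g(h\eta)\big)\,\hat f(\xi-\eta).
$$
It is Hilbert--Schmidt if $g\in L_2$. If $g$ is Lipschitz, then by Young's inequality
\begin{equation}\label{high}
\|A_h(g)\|_\infty\leq\Lip(g)\int|\zeta||\hat f(\zeta)|\,d\zeta.
\end{equation}
We shall cut $b$ into three pieces. The bound \eqref{high} handles high frequencies, and the next two lemmas handle intermediate and low ones.

\begin{lem}\label{middle}
Let $g$ be Lipschitz with compact support, and let $\sigma(x,\xi):=\nabla g(\xi)\cdot Df(x)$. For every $\lambda>0$,
$$
\nu\{|\sigma|>\lambda\}\leq\liminf_{h\to0}h^dn(\lambda,A_h(g))\leq\limsup_{h\to0}h^dn(\lambda,A_h(g))\leq\nu\{|\sigma|\geq\lambda\}.
$$
\end{lem}

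\begin{proof}
Write $A=A_h(g)$. We claim that
\begin{equation}\label{moments}
\lim_{h\to0}h^d\sum_kF(\mu(k,A))=\int F(|\sigma|)\,d\nu
\end{equation}
for $F(s)=s^{2m}$, $m\geq1$. The adjoint $A^*$ arises from $A$ on replacing $f$ by $-\overline f$. So put $f_j=-\overline f$ for odd $j$ and $f_j=f$ for even $j$. Since $A$ is Hilbert--Schmidt,
$$
\Tr(A^*A)^m=\int\prod_{j=1}^{2m}\frac{g(h\xi_j)-g(h\xi_{j+1})}h\,\hat f_j(\xi_j-\xi_{j+1})\,d\xi_1\cdots d\xi_{2m},
$$
where $\xi_{2m+1}=\xi_1$. Set $\xi=h\xi_1$ and $\zeta_j=\xi_j-\xi_{j+1}$, and use $\xi,\zeta_1,\dots,\zeta_{2m-1}$ as variables. With $z_j=\zeta_1+\dots+\zeta_j$ and $z_0=z_{2m}=0$, we obtain
$$
h^d\Tr(A^*A)^m=\int\prod_{j=1}^{2m}\frac{g(\xi-hz_{j-1})-g(\xi-hz_j)}h\,\hat f_j(\zeta_j)\,d\xi\,d\zeta_1\cdots d\zeta_{2m-1}.
$$
The $j$th factor is at most $\Lip(g)|\zeta_j||\hat f_j(\zeta_j)|$ in modulus. If $g$ is supported in $\{|\xi|\leq r\}$, the first factor vanishes for $|\xi|>r+|\zeta_1|$. These bounds give an integrable majorant independent of $h$.

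Wherever $g$ is differentiable, the $j$th factor tends to $\nabla g(\xi)\cdot\zeta_j\,\hat f_j(\zeta_j)$. As a function of $\zeta_j$, this is the Fourier transform of $\overline{\sigma(\cdot,\xi)}$ for odd $j$ and of $\sigma(\cdot,\xi)$ for even $j$. The $\zeta$-integral of the product is the convolution of these transforms evaluated at $0$, which equals $(2\pi)^{-d}\int|\sigma(x,\xi)|^{2m}\,dx$. Dominated convergence proves the claim.

By \eqref{high}, all $\mu(k,A)$ and $|\sigma|$ lie in a fixed interval $[0,L]$. If $F$ is continuous and vanishes near $0$, approximate $F(s)/s^2$ uniformly on $[0,L]$ by polynomials in $s^2$. The errors are controlled by the case $m=1$, so \eqref{moments} holds for $F$. It remains to approximate the indicator function of $(\lambda,\infty)$ from below, and that of $[\lambda,\infty)$ from above, by such $F$.
\end{proof}

\begin{lem}\label{low}
Let $g\in L_2$ be supported in $\{|\xi|\leq\delta\}$. For every $\lambda>0$,
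$$
\limsup_{h\to0}h^dn(\lambda,A_h(g))\leq c_f\,\delta^d,
$$
where $c_f$ depends only on $d$ and the support of $f$.
\end{lem}

\begin{proof}
Let $Q$ be a cube of side $\ell$ containing the support of $f$. Consider the orthonormal basis $e_k=\ell^{-d/2}\chi_Q\,e^{ik\cdot x}$, $k\in\frac{2\pi}\ell\mathbb Z^d$, of $L_2(Q)\subset L_2(\R^d)$. Let $P$ be the projection onto the span of the $e_k$ with $|k|\leq2\delta/h$. The operator $T=g(hD)M_f$ vanishes on $L_2(Q)^\perp$, so
$$
\|T(1-P)\|_2^2=\Big(\frac{2\pi}\ell\Big)^d\sum_{|k|>2\delta/h}\int|g(h\xi)|^2|\hat f(\xi-k)|^2\,d\xi.
$$
Here $|\xi-k|\geq|k|/2$ on the support of the integrand. As $\hat f$ decays rapidly, the sum is $O(h^N)$ for every $N$. The same holds for $T'=g(hD)M_{\overline f}$. Thus $A_h(g)=h^{-1}(T-T'^*)$ differs by $o(1)$ in norm from $h^{-1}(TP-PT'^*)$. For small $h$ this gives
$$
n(\lambda,A_h(g))\leq2\rank P\leq c_f(\delta/h)^d.\qedhere
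$$
\end{proof}

\begin{prop}\label{smooth}
Let $d\geq1$, $-\frac d2<\epsilon<1$ and $f\in C_c^\infty(\R^d)$. Then
$$
\lim_{\lambda\to0}\lambda^pn(\lambda,C_f)=\Lambda(f)^p.
$$
\end{prop}

\begin{proof}
By \eqref{kernel}, $A_h(b)=h^{\epsilon-1}C_f$. For $\lambda=h^{1-\epsilon}$ we therefore have
$$
\lambda^pn(\lambda,C_f)=h^dn(1,A_h(b)).
$$
The function $b_r(\xi):=\max\{|\xi|,r\}^\epsilon$ has Lipschitz constant $|\epsilon|r^{\epsilon-1}$. For $0<\delta<1$ write
$$
b=(b-b_\delta)+g+b_{1/\delta},\qquad g:=b_\delta-b_{1/\delta}.
$$
Since $\epsilon>-\frac d2$, the function $b-b_\delta$ satisfies the assumptions of Lemma \ref{low}. The function $g$ satisfies those of Lemma \ref{middle}, with $\sigma=\sigma_f\,\chi_{\{\delta<|\xi|<1/\delta\}}$.

Fix $0<\theta<1$. By \eqref{high}, $\|A_h(b_{1/\delta})\|_\infty\leq\theta/2$ for all $h$ once $\delta$ is small. By Lemma \ref{low} and \eqref{fan}, the difference $E_h:=A_h(b)-A_h(g)$ then satisfies $\limsup_{h\to0}h^dn(\theta,E_h)\leq c_f\delta^d$. Again by \eqref{fan},
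$$
n(1+\theta,A_h(g))-n(\theta,E_h)\leq n(1,A_h(b))\leq n(1-\theta,A_h(g))+n(\theta,E_h).
$$
Multiply by $h^d$, let $h\to0$ using Lemma \ref{middle}, and then let $\delta\to0$. By monotone convergence and \eqref{volume}, all limit points of $h^dn(1,A_h(b))$ lie between $(1+\theta)^{-p}\Lambda(f)^p$ and $(1-\theta)^{-p}\Lambda(f)^p$. Finally let $\theta\to0$.
\end{proof}

\begin{rem}\rm
Proposition \ref{smooth} does not require $p>1$. It therefore includes smooth $f$ for $d=1$ and $-\frac12<\epsilon<0$, a case in which these asymptotics were anticipated in \cite[Subsection 1.3]{FSZ}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main} {\rm (ii)}]
Let $f\in\dot W^1_p$, and let $f_k\in C_c^\infty$ with $\nabla f_k\to\nabla f$ in $L_p$. For $0<\theta<1$, part (i) and \eqref{fan} give
$$
\lambda^pn((1+\theta)\lambda,C_{f_k})-r_k\leq\lambda^pn(\lambda,C_f)\leq\lambda^pn((1-\theta)\lambda,C_{f_k})+r_k,
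$$
where $r_k=(c_{d,\epsilon}\theta^{-1}\|\nabla(f-f_k)\|_p)^p$. Let $\lambda\to0$ using Proposition \ref{smooth}, then $k\to\infty$, then $\theta\to0$. Since $\Lambda(f_k)\to\Lambda(f)$, we obtain $\lambda^pn(\lambda,C_f)\to\Lambda(f)^p$. The value for real $f$ was noted in Remark \ref{complex}.
\end{proof}

\section{Proof of Theorem \ref{main} (iii)}\label{sec:iii}

Let $u\in C_c^\infty(\R^d)$ be real and even with $\|u\|_2=1$, and put
$$
u_x(y):=u(y-x),\qquad u_{x,\xi}(y):=e^{i\xi\cdot y}u_x(y),\qquad S(x,\xi):=\langle u_{x,\xi},C_fu_{x,\xi}\rangle.
$$
By \eqref{form}, $S$ is defined for every $f\in L_{1,{\rm loc}}$.

\begin{lem}\label{coherent}
Let $-\frac d2<\epsilon\leq1$ and $f\in L_{1,{\rm loc}}(\R^d)$. For all $x\in\R^d$ and $\xi\neq0$,
$$
\lim_{h\to0}h^{\epsilon-1}S(x,\xi/h)=\sigma_{f*u^2}(x,\xi).
$$
\end{lem}

\begin{proof}
Put $v_h:=h^{-1}(b(\xi+hD)-b(\xi))u_x$. Then
$$
h^\epsilon|D|^\epsilon u_{x,\xi/h}=e^{i\xi\cdot y/h}\big(b(\xi)u_x+hv_h\big).
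$$
The real term $b(\xi)u_x$ cancels in \eqref{form}, and so
$$
h^{\epsilon-1}S(x,\xi/h)=\int f\,(\overline{v_h}-v_h)\,u_x\,dy.
$$
We claim that $\hat v_h(\eta)=h^{-1}(b(\xi+h\eta)-b(\xi))\,\widehat{u_x}(\eta)$ tends to $\nabla b(\xi)\cdot\eta\;\widehat{u_x}(\eta)$ in $L_1$. On $\{|\eta|\leq|\xi|/(2h)\}$ dominated convergence applies, with majorant $c|\eta||\hat u(\eta)|$. On the complement we use $|\hat u(\eta)|\leq c|\eta|^{-d-2}$ and substitute $\zeta=h\eta$. This bounds the integral of $|\hat v_h|$ there by
$$
c\,h\int_{|\zeta|>|\xi|/2}\big(b(\xi+\zeta)+b(\xi)\big)|\zeta|^{-d-2}\,d\zeta=O(h),
$$
and the claim follows.

Thus $v_h\to-i\nabla b(\xi)\cdot\nabla u_x$ uniformly. Since $fu_x\in L_1$, the limit in question is
$$
i\int f\,\nabla b(\xi)\cdot\nabla(u_x^2)\,dy=\nabla b(\xi)\cdot D(f*u^2)(x).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm (iii)}]
Let $C_f=\sum_k\mu_k\langle\phi_k,\cdot\rangle\psi_k$ be a singular value decomposition, and put
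$$
\rho_k(x,\xi):=\tfrac12\big(|\langle u_{x,\xi},\phi_k\rangle|^2+|\langle u_{x,\xi},\psi_k\rangle|^2\big).
$$
Then $|S|\leq\sum_k\mu_k\rho_k$. Bessel's inequality gives $\sum_k\rho_k\leq1$, and Plancherel's theorem gives $\int\rho_k\,d\nu=1$. Hence $(|S|-\lambda)_+\leq\sum_k(\mu_k-\lambda)_+\rho_k$ for $\lambda>0$. Integrating, we get the Berezin--Lieb bound
$$
\int(|S|-\lambda)_+\,d\nu\leq\sum_k(\mu_k-\lambda)_+=\int_\lambda^\infty n(s,C_f)\,ds\leq\frac{\lambda^{1-p}}{p-1}\,\|C_f\|_{p,\infty}^p.
$$
Take $\lambda=h^{1-\epsilon}$ and replace $\xi$ by $\xi/h$. Since $\lambda^p=h^d$, this becomes
$$
\int\big(h^{\epsilon-1}|S(x,\xi/h)|-1\big)_+\,d\nu\leq\frac{\|C_f\|_{p,\infty}^p}{p-1}.
$$
By \eqref{volume}, Lemma \ref{coherent} and Fatou's lemma,
$$
\frac{\Lambda(f*u^2)^p}{p-1}=\int\big(|\sigma_{f*u^2}|-1\big)_+\,d\nu\leq\frac{\|C_f\|_{p,\infty}^p}{p-1}.
$$

Now let $u^2$ run through an approximate identity. The gradients $\nabla(f*u^2)$ are bounded in $L_p$ by Remark \ref{complex}, and they converge to $\nabla f$ as distributions. Since $p>1$, it follows that $\nabla f\in L_p$. Then $\nabla(f*u^2)\to\nabla f$ in $L_p$, and therefore $\Lambda(f)\leq\|C_f\|_{p,\infty}$. The remaining inequality is contained in Remark \ref{complex}.
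\end{proof}

\section{Proof of Theorem \ref{one}}\label{sec:one}

\begin{proof}[Proof of Theorem \ref{one}]
For $\epsilon=1$ and $\omega\in\mathbb S^{d-1}$, Lemma \ref{coherent} says that
$$
\omega\cdot D(f*u^2)(x)=\lim_{h\to0}\langle u_{x,\omega/h},C_fu_{x,\omega/h}\rangle.
$$
The $u_{x,\omega/h}$ are unit vectors that tend weakly to zero. So if $C_f$ is bounded, then $f*u^2$ has Lipschitz constant at most $\|C_f\|_\infty$. If $C_f$ is compact, then $f*u^2$ is constant. Both properties pass to $f$ when $u^2$ runs through an approximate identity.
\end{proof}

\end{document}
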